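\documentclass[aps,prd,twocolumn,10pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed,bm}

\begin{document}

\title{Positronium and Starlight as Probes of the Pseudo-Scalar Boson of Braneworld Baryogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-brane baryogenesis scenario of Sarrazin and Stasser contains a light pseudo-scalar boson that converts electrons into hidden electrons with coupling $y=e/2\simeq0.15$. A halo of scattered starlight has been proposed as a test of this boson [arXiv:2502.16588]. That test requires a relic population and a brane scale $M_B<10^4$~TeV. We give a test that requires neither and that existing data already decide. Exchange of the boson mixes orthopositronium with its hidden copy, with amplitude $y^2m\alpha^3/96\pi$. The limit on invisible decays then implies $y<1.7\times10^{-4}$ (90\% C.L.) for every $M_B$ from the collider bound to the Planck mass. The predicted mixing is too large by a factor $8\times10^5$. The same exchange erases the temperature difference between the branes on which the baryogenesis relies. We also obtain the halo spectrum in closed form and bound the number of scattered photons for any boson mass. Even at $y=e/2$, the proposed halo of Deneb would send at most about one photon to the JWST every $10^4$ years.
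\end{abstract}

\maketitle

\section{Introduction}

If our Universe is a 3-brane lying close to a second, hidden one, fermions may pass from one brane to the other \cite{SP}. Sarrazin and Stasser built a baryogenesis scenario on this exchange \cite{baryo}. It rests on a pseudo-scalar field linking the branes, and on a difference between their temperatures $T$ and $T'$ just after the quark-hadron transition. The latest analysis \cite{PMF} requires
\begin{equation}
7\times10^{-3}\lesssim |T-T'|/T\lesssim10^{-2}
\label{window}
\end{equation}
during baryogenesis, which starts at $T\simeq160$~MeV.

In Ref.~\cite{halo}, Sarrazin wrote down the interactions of the boson $\varphi$ associated with the electron and proposed a way to look for it. Relic bosons would scatter the light of a hot star and form a halo with an exponential spectrum, estimated at $10^{-7}$~Jy for Deneb. (Light scattered by dark matter had been considered on galactic scales by Davis and Silk \cite{DS}.) This test depends on the local density of the relic. It is also confined to brane scales $M_B<10^4$~TeV, although $M_B$ may be as large as the Planck mass $M_P$. To our knowledge, no limit on the boson has been obtained so far. Neutron experiments \cite{STEREO} constrain a different quantity, the geometrical mixing between the branes.

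Here we test the same boson over the whole range of $M_B$. The starting point is that $M_B$ fixes the mass of $\varphi$ but not its coupling. Exchange of a virtual $\varphi$ therefore drives the reaction $e^-e^+\to e_h^-e_h^+$, where $h$ labels hidden particles, with a strength independent of $M_B$ and of any relic density.

The methods have well-known precedents. Glashow \cite{Glashow} showed that positronium oscillates into a mirror copy if the two photons mix kinetically, and Carlson and Glashow \cite{CG} bounded that mixing through the heating of the mirror sector. Conversion of leptonic atoms into mirror atoms through a flavor gauge boson was studied in Ref.~\cite{BB}. The pseudo-scalar exchange potential is standard \cite{MW} and has been applied to positronium level shifts \cite{FPP}. What is new here is the conversion amplitude induced by $\varphi$, the resulting exclusion of the model, and the closed form and bound for the halo.

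Section~\ref{Theo} states the model. Section~\ref{Bang} shows that the boson puts the two branes in thermal contact. Section~\ref{Ps} derives the laboratory bound, which is our main result. Section~\ref{Star} returns to the stellar halo. The amplitudes and the heat flow are computed in the appendices.

\section{Theoretical framework}
\label{Theo}

Let $\psi_\pm$ and $A^\pm_\mu$ be the electron and photon fields of the visible ($+$) and hidden ($-$) branes. The Lagrangian of Ref.~\cite{halo} can be written
\begin{align}
\mathcal L={}&\sum_\pm\Big[\bar\psi_\pm(i\slashed\partial+e\slashed A^\pm-m)\psi_\pm-\tfrac14F^\pm_{\mu\nu}F^{\pm\mu\nu}\Big]\notag\\
&+\tfrac12(\partial\varphi)^2-\tfrac18e^2\varphi^2\left(\varphi+2m_\varphi/e\right)^2\notag\\
&+y\varphi\left(U\bar\psi_+\gamma^5\psi_--U^\dagger\bar\psi_-\gamma^5\psi_+\right).
\label{Lag}
\end{align}
Here $U=\exp[ie\int^x(A^+-A^-)_\mu dx^\mu]$ is the product of the Wilson lines of the two branes. The model fixes
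\begin{equation}
y=\frac e2=\sqrt{\pi\alpha}\simeq0.151,\qquad m_\varphi=\frac{2m^2}{M_B}.
\label{param}
\end{equation}
The collider limit $M_B\ge15$~TeV adopted in Ref.~\cite{halo} gives $m_\varphi\le35$~meV. We keep $y$ free in order to express our results as bounds. The geometrical mixing, of relative size $m/M_B<4\times10^{-8}$, is dropped.

After the rephasing $\psi_-\to i\psi_-$, the last line of Eq.~(\ref{Lag}) becomes
\begin{equation}
y\varphi\left(U\,\bar\psi_+i\gamma^5\psi_-+U^\dagger\,\bar\psi_-i\gamma^5\psi_+\right).
\label{Yuk}
\end{equation}
The Lagrangian is then invariant under $\psi_+\leftrightarrow\psi_-$, $A^+\leftrightarrow A^-$. Positronium and hidden positronium therefore have equal masses and widths.

As in Ref.~\cite{halo}, we use perturbation theory about $A^\pm=0$. Each order in the expansion of $U$ brings a photon line and a factor $e$. The amplitudes used in Secs.~\ref{Bang} and \ref{Ps} have no photon line at leading order, and they conserve the charge of each brane. At that order they are given by $U=1$, whatever the path of the Wilson lines.

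The reaction $e^-e^+\to e_h^-e_h^+$ is also present if the Wilson lines are replaced by a local field. With $v=m_\varphi/e$, the potential in Eq.~(\ref{Lag}) is $\frac18e^2[(v+\varphi)^2-v^2]^2$, so $\varphi$ may be viewed as the radial mode of a complex field $\Phi=(v+\varphi)U/\sqrt2$. If $\Phi$ is made dynamical, its Yukawa coupling is $\sqrt2\,y$. At momentum transfers well above $m_\varphi$ the exchange amplitude is then twice the one used below, and our bounds become stronger.

\section{Thermal contact between the branes during the Big Bang}
\label{Bang}

At order $y^2$, the reaction $e^-e^+\to e^-_he^+_h$ proceeds through a single diagram, with $\varphi$ in the $t$ channel. Appendix~\ref{AppA} gives
\begin{equation}
\overline{|\mathcal M|^2}=\frac{y^4t^2}{(t-m_\varphi^2)^2},\qquad
\sigma_h=\frac{y^4}{16\pi s},
\label{sigh}
\end{equation}
where $m_\varphi$ is neglected in the cross-section. For $T,T'\gg m$, this reaction carries energy from the visible to the hidden plasma at the net rate per unit volume (Appendix~\ref{AppB})
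\begin{equation}
Q=\xi\,\frac{y^4}{8\pi^5}\left(T^5-T'^5\right),\qquad \frac1{16}\le\xi\le1.
\label{Q}
\end{equation}
The factor $\xi$ accounts for Fermi statistics. Other reactions can only add to the flow from the hotter brane to the colder one.

Write the heat capacity per unit volume of each plasma as $c=(2\pi^2/15)g_cT^3$. The flow changes $T-T'$ at the rate $-2Q/c$. A small mismatch $\vartheta=(T-T')/T$ thus obeys
\begin{equation}
\dot\vartheta=-\left[\Gamma_T+O(H)\right]\vartheta,\qquad
\Gamma_T=\frac{75\,\xi\,y^4}{8\pi^7g_c}\,T,
\label{relax}
\end{equation}
where $H=1.66\,g_{\rm tot}^{1/2}T^2/M_P$ is the Hubble rate. A large mismatch decays at a comparable rate, since $T^5-T'^5\ge T^4(T-T')$ for $T'<T$.

Below 1~GeV, a Standard Model plasma on each brane gives $g_c<100$ and $g_{\rm tot}<200$ \cite{Husdal}. With $\xi\ge1/16$ we obtain
\begin{equation}
\frac{\Gamma_T}{H}>5\times10^8\left(\frac{2y}{e}\right)^4\frac{1\ \text{GeV}}{T}
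\label{ratio}
\end{equation}
for $m\ll T\le1$~GeV. This has three consequences.

First, the baryogenesis loses its departure from equilibrium. Entropy conservation gives $H\,dt\ge-d\ln T$. Between 1~GeV and 160~MeV, Eq.~(\ref{ratio}) then yields
\begin{equation}
\int\Gamma_T\,dt>2\times10^9\left(\frac{2y}{e}\right)^4 .
\label{damp}
\end{equation}
At $y=e/2$, any initial mismatch has disappeared before baryogenesis begins. A source that regenerates it at a rate of order $H$ sustains only $|\vartheta|\sim H/\Gamma_T<10^{-9}$. Condition~(\ref{window}) can be met only if the exponent (\ref{damp}) is at most a few, that is, for $y\lesssim10^{-3}$.

Second, the hidden brane cannot be cold. At $T=3$~MeV we have $\Gamma_T/H>10^{11}$, so $T'=T$. The two electromagnetic plasmas then evolve in the same way through pair annihilation. The hidden photons alone contribute
\begin{equation}
\Delta N_{\rm eff}=\frac87\left(\frac{11}4\right)^{4/3}=4.4
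\end{equation}
to the effective number of neutrinos. This exceeds the measured total, $N_{\rm eff}=2.99\pm0.17$ \cite{Planck}, before any neutrino is counted.

Third, the bosons do not freeze in. The freeze-in abundance of Ref.~\cite{halo} relies on the statement that the amplitude for $e^-e^+\to\varphi\varphi$ vanishes. Appendix~\ref{AppA} gives instead
\begin{equation}
\sigma_{\varphi\varphi}=\frac{y^4}{16\pi s\beta}\left(\frac{\operatorname{artanh}\beta}{\beta}-1\right),
\label{sigpp}
\end{equation}
with $\beta^2=1-4m^2/s$. This vanishes at threshold, but it exceeds $\sigma_h$ for $\sqrt s>4$~MeV. The bosons therefore reach thermal equilibrium for every $M_B$.

\section{Positronium--hidden positronium mixing}
\label{Ps}

The preceding arguments assume a standard hot Big Bang. The same reaction also acts inside a positronium atom, where no cosmological input is needed.

For slow particles and momentum transfer $\bm q$, it is described by the transition potential (Appendix~\ref{AppA})
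\begin{equation}
V(\bm q)=-\frac{y^2}{4m^2}\,\frac{(\bm\sigma_1\cdot\bm q)(\bm\sigma_2\cdot\bm q)}{q^2+m_\varphi^2},
\label{V}
\end{equation}
where $\bm\sigma_1$ and $\bm\sigma_2$ act on the two spins. The visible and hidden ground states have the same wave function $\psi\propto e^{-br/2}$, with $b=m\alpha=3.73$~keV. The Fourier transform of $|\psi|^2$ is $(1+q^2/b^2)^{-2}$, and the angular average replaces $q_iq_j$ by $q^2\delta_{ij}/3$. The matrix element between the two atoms is therefore
\begin{align}
\langle V\rangle&=-\frac{y^2\,\bm\sigma_1\cdot\bm\sigma_2}{24\pi^2m^2}\int_0^\infty\frac{b^4q^4\,dq}{(q^2+m_\varphi^2)(q^2+b^2)^2}\notag\\
&=-\frac{y^2m\alpha^3}{96\pi}\,\frac{b(b+2m_\varphi)}{(b+m_\varphi)^2}\;\bm\sigma_1\cdot\bm\sigma_2 .
\label{Vexp}
\end{align}
The integral is dominated by $q\sim m\alpha$. The region $q\sim m$, the neglected energy transfer of order $m\alpha^2$, and additional photon or boson lines give corrections of relative order $\alpha$, up to logarithms.

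For $m_\varphi\le35$~meV, the factor that depends on $m_\varphi$ equals one to within $10^{-10}$. The brane scale has thus dropped out. For orthopositronium $\bm\sigma_1\cdot\bm\sigma_2=1$, and all three spin states mix with the same strength,
\begin{equation}
\Omega=\frac{y^2m\alpha^3}{96\pi}=1.00\times10^{12}\,y^2\ \text{s}^{-1}.
\label{Omega}
\end{equation}
At the value $y=e/2$ of the model,
\begin{equation}
\Omega=\frac{m\alpha^4}{96}=2.29\times10^{10}\ \text{s}^{-1}.
\label{Omega0}
\end{equation}
This is more than three thousand times the decay rate $\Gamma=7.04\times10^6$~s$^{-1}$ of orthopositronium.

The hidden atom annihilates into hidden photons, so the mixing shows up as an invisible decay. We use the usual two-level description \cite{FW,DGT}, with state 1 visible and state 2 hidden. Allowing for a level splitting $\Delta$ and a collisional dephasing rate $w$, the density matrix obeys
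\begin{align}
\dot\rho_{22}&=2\Omega\,\mathrm{Im}\,\rho_{12}-\Gamma\rho_{22},\notag\\
\dot\rho_{12}&=i\Omega(\rho_{11}-\rho_{22})-(\Gamma+w+i\Delta)\rho_{12},
\end{align}
with $\rho_{11}(0)=1$ and $\rho_{11}+\rho_{22}=e^{-\Gamma t}$.

Set $R_{ij}=\int_0^\infty\rho_{ij}\,dt$. Integrating these equations and eliminating $R_{12}$ gives $\Gamma R_{22}=k(R_{11}-R_{22})$ and $R_{11}+R_{22}=1/\Gamma$, where $k$ is defined below. The invisible branching ratio $\Gamma R_{22}$ is then
\begin{equation}
\mathrm{Br}=\frac{k}{\Gamma+2k},\qquad k=\frac{2\Omega^2(\Gamma+w)}{(\Gamma+w)^2+\Delta^2}.
\label{Br}
\end{equation}
It increases with $\Omega$, so no allowed window opens at strong mixing. The symmetry noted in Sec.~\ref{Theo} gives $\Delta=0$. In vacuum, Eq.~(\ref{Br}) reduces to $2\Omega^2/(\Gamma^2+4\Omega^2)$.

\subsection*{Comparison with experiment}

Vigo \emph{et al.} \cite{Vigo} looked for exactly this two-level oscillation in a vacuum cavity. After correcting for wall collisions, they found
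\begin{equation}
\frac{2\Omega^2}{\Gamma^2+4\Omega^2}<3.0\times10^{-5}\quad(90\%\ \text{C.L.}),
\end{equation}
which means $\Omega<2.73\times10^4$~s$^{-1}$. With Eq.~(\ref{Omega}), we obtain
\begin{equation}
\boxed{\;y<1.7\times10^{-4}\quad(90\%\ \text{C.L.})\;}
\label{bound}
\end{equation}
for every brane scale $15\ \text{TeV}\le M_B\le M_P$. The mixing (\ref{Omega0}) predicted by the model exceeds the limit by a factor $8\times10^5$.

In other words, the model makes half of all orthopositronium atoms disappear. At $y=e/2$, channels such as $\gamma\varphi\varphi$ arise at the same order as the three-photon decay and may change this fraction by a factor of order one. They are negligible at the limit (\ref{bound}).

An independent experiment leads to the same conclusion. In aerogel, where $w\sim10^4\,\Gamma$ \cite{Vigo}, Eqs.~(\ref{Omega0}) and (\ref{Br}) give $k\sim2\times10^3\,\Gamma$, and hence again $\mathrm{Br}\simeq1/2$. The measured limit is $4.2\times10^{-7}$ \cite{Bad}.

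One could try to escape by adding to Eq.~(\ref{Lag}) a splitting between the two atoms, for instance through unequal gravitational potentials on the branes. By Eq.~(\ref{Br}), this requires $|\Delta|\gtrsim4$~meV. But a splitting well below the MeV scale has no effect on Sec.~\ref{Bang}, which excludes $y=e/2$ on its own. Conversely, Eq.~(\ref{bound}) is unaffected by any change in the thermal history. Each of the two arguments therefore covers the main assumption of the other.

\section{Boson-photon scattering around stars}
\label{Star}

We now turn to the signature proposed in Ref.~\cite{halo}. The low-energy amplitude for $\gamma\varphi\to\gamma\varphi$ found there can be written
\begin{equation}
\overline{|\mathcal M|^2}=C^2t^2,\qquad C^2=\frac{5\alpha^4}{9m^4}\left(\frac{2y}e\right)^4.
\label{C}
\end{equation}
As its author notes, that loop satisfies the Ward identities only approximately. The dependence on $t$ is nevertheless the one given by the lowest gauge-invariant operators, $\varphi^2F_{\mu\nu}F^{\mu\nu}$ and $\varphi^2F_{\mu\nu}\tilde F^{\mu\nu}$. Our formulas hold for any $C$. For numbers we use Eq.~(\ref{C}), which gives $C^2=2.31\times10^{-32}$~eV$^{-4}$ at $y=e/2$.

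The invariant cross-section is $d\sigma/dt=C^2t^2/[16\pi(s-m_\varphi^2)^2]$. For a boson at rest, and a photon scattered from frequency $\omega$ to $\omega'$, we have $s-m_\varphi^2=2m_\varphi\omega$ and $t=-2m_\varphi(\omega-\omega')$. Hence
\begin{equation}
\frac{d\sigma}{d\omega'}=\frac{C^2m_\varphi}{8\pi}\left(1-\frac{\omega'}{\omega}\right)^2,
\label{dsig}
\end{equation}
for $0\le1/\omega'-1/\omega\le2/m_\varphi$. If $\omega'\ge m_\varphi/2$, every $\omega>\omega'$ is allowed.

Consider a star of radius $R_0$ and radiance $B=\omega^3/[4\pi^3(e^{\omega/T_*}-1)]$, surrounded by an optically thin spherical cloud of mass density $\rho(r)$. From radius $r$, the star subtends the solid angle $2\pi[1-(1-R_0^2/r^2)^{1/2}]$. Integrating over the cloud, the number of scatterings per unit time is $4\pi^2R_0^2\,(\Sigma/m_\varphi)\int d\omega\,\sigma B/\omega$, with
\begin{equation}
\Sigma=\int_{R_0}^\infty\frac{2\rho(r)\,dr}{1+\sqrt{1-R_0^2/r^2}}\le2\int_{R_0}^\infty\rho\,dr .
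\label{Sigma}
\end{equation}
The spectrum follows from Eq.~(\ref{dsig}) and
\begin{equation}
\int_{\omega'}^\infty\frac{(\omega-\omega')^2\,d\omega}{e^{\omega/T_*}-1}=2T_*^3\,\mathrm{Li}_3(e^{-x}),\quad x=\frac{\omega'}{T_*},
\end{equation}
which is obtained by expanding the Bose factor. By spherical symmetry, the scattered power spreads evenly over $4\pi D^2$ at distance $D$. The flux per unit frequency $\nu=\omega'/2\pi$ is therefore
\begin{equation}
F_\nu=\frac{R_0^2}{D^2}\,\frac{C^2\Sigma\,T_*^4}{8\pi^2}\;x\,\mathrm{Li}_3(e^{-x}).
\label{flux}
\end{equation}
For $\omega'<m_\varphi/2$ this is an upper bound. Photons that fall back on the star can only reduce it.

The integral that defines the spectral function in Ref.~\cite{halo}, approximated there by $1.2e^{-x}$, equals $\mathrm{Li}_3(e^{-x})$ exactly. To see this, take the argument of its Bose factor as the integration variable. The additional factor $x$ in Eq.~(\ref{flux}) comes from the recoil in the two-body phase space. The spectrum is thus not monotonic. It peaks at $x\simeq0.94$, where $x\,\mathrm{Li}_3(e^{-x})\simeq0.39$.

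The number of scattered photons can be bounded without assuming that the bosons are at rest. For photon and boson momenta $p_1$ and $p_2$, integration over $-(s-m_\varphi^2)^2/s\le t\le0$ gives
\begin{equation}
\sigma=\frac{C^2(s-m_\varphi^2)^4}{48\pi s^3}\le\frac{C^2\,p_1\cdot p_2}{24\pi}.
\end{equation}
Multiply by the flux factor $p_1\cdot p_2/(\omega E)$ and sum over an isotropic boson distribution, neglecting stimulated scattering. The probability of scattering per unit length is then at most $C^2\omega(\rho+P)/24\pi$, where $\rho$ and $P$ are the energy density and the pressure. Integration over the stellar spectrum bounds the photon flux of the halo by
\begin{equation}
\mathcal N\le\frac{\pi}{1440}\,\frac{R_0^2}{D^2}\,C^2\Sigma\,T_*^4 ,
\label{count}
\end{equation}
with $\rho+P$ in place of $\rho$ in $\Sigma$. This holds for any boson mass and temperature within the range of validity of Eq.~(\ref{C}). For cold bosons, it coincides with the photon flux obtained by integrating Eq.~(\ref{flux}).

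\subsection*{Prospects for observation}

We adopt the benchmark of Ref.~\cite{halo} for Deneb: $R_0=200R_\odot$, $T_*=8700$~K, $m_\varphi=35$~meV, and a number density $4n_0/[u(1+u)^2]$ with $u=r/R_0$ and $n_0=2.2\times10^{13}$~m$^{-3}$. Equation~(\ref{Sigma}) gives
\begin{equation}
\Sigma\le8\left(\ln2-\tfrac12\right)m_\varphi n_0R_0\simeq6.5\times10^9\ \text{eV}^3 .
\end{equation}
The distance is $D\simeq800$~pc \cite{Deneb}, so that $R_0^2/D^2=3.2\times10^{-17}$. This factor is absent from the estimate of $10^{-7}$~Jy, which is a radiosity at the source. At Earth,
\begin{align}
F_\nu&\lesssim3\times10^{-21}\,(2y/e)^4\ \text{Jy},\notag\\
\mathcal N&\lesssim1.3\times10^{-13}\,(2y/e)^4\ \text{m}^{-2}\,\text{s}^{-1}.
\end{align}
For $y=e/2$ and the 25~m$^2$ mirror of the JWST, this is at most about one photon every $10^4$ years, over all wavelengths. Raising the boson fraction of the dark matter from $0.2\%$ to $100\%$ gains only a factor 500.

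The positronium bound (\ref{bound}) gives $(2y/e)^4<1.5\times10^{-12}$. For the benchmark cloud, it limits the halo to
\begin{equation}
F_\nu<5\times10^{-33}\ \text{Jy}.
\end{equation}

\section{Conclusion}

The pseudo-scalar boson of Ref.~\cite{halo} can be tested without a relic population and at any brane scale. Its exchange mixes positronium with hidden positronium, and published data require $y<1.7\times10^{-4}$, whereas the model fixes $y\simeq0.15$. Independently, the same exchange equalizes the temperatures of the branes. This removes a necessary condition of the baryogenesis and produces too much radiation. The stellar halo has the spectrum (\ref{flux}) and lies far below any attainable sensitivity.

These are leading-order results for the Lagrangian (\ref{Lag}), expanded about vanishing background fields. They do not cover a theory in which the Wilson lines gather large phases from ambient fields, for which the relic and halo calculations of Ref.~\cite{halo} would also have to be redone. Nor do they cover a variant that removes the boson of the electron and keeps only those of the quarks. With these reservations, the model is excluded for all $M_B$ between 15~TeV and $M_P$. A viable version must suppress the coupling of the boson to electrons by about three orders of magnitude.

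\appendix

\section{Amplitudes at order $y^2$}
\label{AppA}

\emph{Hidden pair production.} Consider $e^-(p_1)e^+(p_2)\to e_h^-(p_3)e_h^+(p_4)$. The vertex (\ref{Yuk}) always changes the brane, so the incoming pair cannot annihilate into one $\varphi$. Only $t$-channel exchange remains. The pseudo-scalar density is even under charge conjugation, so the positron line can be written with particle spinors:
\begin{equation}
\mathcal M=-y^2\,\frac{(\bar u_3\,i\gamma^5u_1)(\bar u_4\,i\gamma^5u_2)}{t-m_\varphi^2}.
\label{Mh}
\end{equation}
For each line,
\begin{align}
\sum_{\rm spins}|\bar u_3\,i\gamma^5u_1|^2&=\mathrm{Tr}[(\slashed p_3+m)(\slashed p_1-m)]\notag\\
&=4(p_1\cdot p_3-m^2)=-2t .
\end{align}
Averaging over the four initial spin states gives the first part of Eq.~(\ref{sigh}). All four masses are equal, so $d\sigma/d\Omega_{\rm cm}=\overline{|\mathcal M|^2}/(64\pi^2s)$, which gives the second part.

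For slow particles, $u(p)\simeq\sqrt{2m}\,(\chi,\ \bm\sigma\cdot\bm p\,\chi/2m)$ in the Dirac representation. Hence
\begin{equation}
\bar u(p')\gamma^5u(p)\simeq\chi'^\dagger\,\bm\sigma\cdot(\bm p-\bm p')\,\chi .
\end{equation}
With $\bm q=\bm p_3-\bm p_1=\bm p_2-\bm p_4$ and $t\simeq-q^2$, Eq.~(\ref{Mh}) becomes
\begin{equation}
\mathcal M=y^2\,\frac{(\bm\sigma_1\cdot\bm q)(\bm\sigma_2\cdot\bm q)}{q^2+m_\varphi^2}.
\end{equation}
The Born relation $V=-\mathcal M/4m^2$ yields Eq.~(\ref{V}). The integral needed in Eq.~(\ref{Vexp}) follows from the residues at $q=im_\varphi$ and $q=ib$:
\begin{equation}
\int_0^\infty\frac{q^4\,dq}{(q^2+m_\varphi^2)(q^2+b^2)^2}=\frac{\pi(b+2m_\varphi)}{4(b+m_\varphi)^2}.
\end{equation}

\emph{Boson pair production.} The reaction $e^-(p_1)e^+(p_2)\to\varphi(k_1)\varphi(k_2)$ proceeds by exchange of a hidden electron in the $t$ and $u$ channels. We neglect $m_\varphi$. The Dirac equation gives $\gamma^5(\slashed p_1-\slashed k_i+m)\gamma^5u_1=\slashed k_iu_1$, and therefore
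\begin{equation}
\mathcal M=y^2\,\bar v_2\left(\frac{\slashed k_1}{t-m^2}+\frac{\slashed k_2}{u-m^2}\right)u_1 .
\end{equation}
Let $a_i=p_1\cdot k_i$. Since $\bar v_2(\slashed k_1+\slashed k_2)u_1=0$,
\begin{equation}
\mathcal M=\frac{y^2}{2}\left(\frac1{a_2}-\frac1{a_1}\right)\bar v_2\slashed k_1u_1 .
\end{equation}
The spin sum is $\mathrm{Tr}[(\slashed p_2-m)\slashed k_1(\slashed p_1+m)\slashed k_1]=8a_1a_2$. In the center-of-mass frame $a_{1,2}=(s/4)(1\mp\beta\cos\theta)$, so that
\begin{equation}
\overline{|\mathcal M|^2}=y^4\frac{(a_1-a_2)^2}{2a_1a_2}=\frac{2y^4\beta^2\cos^2\theta}{1-\beta^2\cos^2\theta}.
\end{equation}
Including the factor $1/2$ for identical bosons, $\sigma=(64\pi s\beta)^{-1}\int d\cos\theta\,\overline{|\mathcal M|^2}$. This is Eq.~(\ref{sigpp}).

\section{Heat flow between the branes}
\label{AppB}

We neglect $m$, $m_\varphi$ and the chemical potentials, as well as the thermal masses, which are of higher order in the couplings. The squared amplitude summed over spins is then $4y^4$.

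Let $f_1,f_2$ be Fermi distributions at temperature $T$, and $f_3,f_4$ Fermi distributions at $T'$. Write $d\Pi_i=d^3p_i/[(2\pi)^32E_i]$ and $E=E_1+E_2=E_3+E_4$. The net energy flow is
\begin{equation}
Q=4y^4\!\int\prod_{i=1}^4d\Pi_i\,(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\,E\,\mathcal S,
\end{equation}
where
\begin{align}
\mathcal S&=f_1f_2(1-f_3)(1-f_4)-f_3f_4(1-f_1)(1-f_2)\notag\\
&=\left(e^{-E/T}-e^{-E/T'}\right)\prod_{i=1}^4(1-f_i).
\end{align}
The first factor has a fixed sign, and each $1-f_i$ lies between $1/2$ and $1$. The product can therefore be replaced by a weighted mean $\xi\in[1/16,1]$.

At fixed total momentum $K$, each two-body phase space gives $1/8\pi$. The volume of the forward cone at energy $E$ is $4\pi E^3/3$, so
\begin{equation}
\frac{4y^4}{(8\pi)^2}\int\frac{d^4K}{(2\pi)^4}\,E\,e^{-E/T}
=\frac{y^4}{192\pi^5}\int_0^\infty\! E^4e^{-E/T}dE .
\end{equation}
The right-hand side equals $y^4T^5/8\pi^5$. Subtracting the same expression at $T'$ gives Eq.~(\ref{Q}).

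\end{document}
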